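\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the minimal time formula for\\
heat observability on almost-Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boulard, Hayat and Tr\'elat determined the minimal observation time for the
heat equation on a closed almost-Riemannian surface when thin collars around
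analytic Baouendi--Grushin circles are unobserved. We give a short proof of
their theorem under the same hypotheses. The lower bound follows from one
singular solution and analytic continuation in time. For the upper bound we
construct the control, using an Agmon estimate, Cauchy's formula and a
Volterra series.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Let $M$ be a closed connected surface with a smooth positive density $\nu$ and
an almost-Riemannian structure. Locally the structure is given by two
bracket-generating vector fields $X_1,X_2$, which are declared orthonormal and
are independent on a dense open set. The points where they are dependent are
called singular. Write $\nabla_Hu=(X_1u,X_2u)$. Let
$\triangle=X_1^*X_1+X_2^*X_2$ be the self-adjoint operator associated with the
closure of the form $\int|\nabla_Hu|^2d\nu$ on $C^\infty(M)$, and let
$\mathcal H^1$ be its form domain. The heat equation is \emph{observable} from
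an open set $\omega$ in time $T$ if
\begin{equation}\label{obs}
\|e^{-T\triangle}u_0\|_{L^2(M)}^2
\le C\int_0^T\|e^{-t\triangle}u_0\|_{L^2(\omega)}^2\,dt
\qquad\text{for all }u_0\in L^2(M,\nu).
\end{equation}

Let $Z_1,\dots,Z_N$ be disjoint two-sided embedded circles of simple
Baouendi--Grushin points, that is, singular points of rank one and bracket step
two. Assume that the structure and the density are analytic near them. Near
each circle, the geodesics leaving it orthogonally give analytic coordinates
$(x,y)$, with $y\in\T_\ell=\R/\ell\Z$, in which
\[
X_1=\partial_x,\qquad X_2=xe^{\varphi(x,y)}\partial_y,\qquad\varphi(0,y)=0;
\]
see \cite{ABS,BL}. Following \cite{BHT}, let $\Phi$ be the
Cauchy--Kovalevskaya solution of
\[
X_1\Phi=iX_2\Phi,\qquad\Phi(0,y)=y.
\]
Then $\Phi-y$ is periodic in $y$ and $\Phi=y+ix^2/2+O(x^3)$. Hence
$r=\operatorname{sgn}(x)\sqrt{2\im\Phi}$ and $\theta=\re\Phi\in\T_\ell$ are
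analytic coordinates near the circle. Fix disjoint tubes
$\mathcal C_i=\{|r|<R_i\}$ around the $Z_i$ in these coordinates. Two
continuous functions $\rho_i^\pm\ge0$ of $\theta$ define a collar and a time:
\[
K_i=\{-\rho_i^-(\theta)\le r\le\rho_i^+(\theta)\},\qquad
T(K_i)=\tfrac12\max_\theta\,\min\big(\rho_i^+(\theta)^2,\rho_i^-(\theta)^2\big).
\]

\begin{thm}[{\cite[Theorem A]{BHT}}]\label{main}
There is $r_*>0$, depending only on the tubes and their analytic data, with the
following property. Suppose that all $\rho_i^\pm<r_*$, and that the open set
$\omega\subset M$ contains every singular point outside
$Z_1\cup\dots\cup Z_N$ and satisfies
$\omega\cap\mathcal C_i=\mathcal C_i\setminus K_i$ for each $i$. Put
$T_*=\max_iT(K_i)$. Then \eqref{obs} fails for $0<T<T_*$ and holds for every
$T>T_*$.
\end{thm}

\subsection*{Previous results}

Beauchard, Cannarsa and Guglielmi \cite{BCG} discovered the positive minimal
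time for the operator $-\partial_x^2-x^2\partial_y^2$. Its value was found for
observation from strips in \cite{BMM,BDE}. Koenig \cite{Ko} introduced complex
analysis into the problem, which led to sharp times for non-rectangular sets
\cite{DK,DKR}. Vanlaere \cite{V1} proved obstructions on surfaces. All these
works separate variables; see \cite{V2} for a recent account of the literature.

Theorem~\ref{main} allows coefficients that depend on both variables. It is due
to Boulard, Hayat and Tr\'elat \cite{BHT}, and theirs is the only proof we
know. Their upper bound uses a Carleman estimate with an operator-valued
weight, a time-dependent almost invariant subspace obtained from an infinite
Riccati system, decay estimates on its complement, and the observation of
normal jets on level sets. Their lower bound uses a transport hierarchy with
factorial bounds, a Borel-type resummation, Runge approximation, and a
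comparison of approximate and exact solutions.

\subsection*{What is new}

Our contribution is a much shorter proof of both halves of
Theorem~\ref{main}. (The other results of \cite{BHT}, such as those on higher
step and on quasimodes, are not discussed.) Near a circle, the heat equation
can be written as
\[
a\,\partial_tv-\partial_r^2v-r^2\partial_\theta^2v+Vv=0,\qquad a(0,\theta)=1 .
\]

\emph{Lower bound.} One Neumann series gives an exact local solution
$(t+r^2/2-i\theta)^{-3/2}F$ with $F$ analytic. It is singular only on the
segment $\{\theta=0,\ r^2/2\le-t\}$, and it is not in $L^2$ at $t=0$. This
contradicts null controllability in time $T$ as soon as the segment stays
inside the collar for $-T\le t\le0$.

\emph{Upper bound.} After time $t$, a free solution is holomorphic in $\theta$
for $|\im\theta|<t+r^2/2$. We cut it off in time, and remove the resulting
source by solving the equation sideways, with $r$ as the evolution variable.
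Starting from either side of the tube, one can cross the circle and continue up
to $r^2/2=t$. Cauchy's formula splits the source into a part that is solved
from the left and a part that is solved from the right.

The tools are classical. Solving sideways with Gevrey functions of time goes
back, in control theory, to Jones and Littman \cite{Jo,Li}, and is the basis of
the flatness method \cite{MRR}. Convergent singular expansions and iterated
integration along complex characteristics are in the tradition of
\cite{Lu,HLW}. Lemma~\ref{singular} is the counterpart of the transport
hierarchy of \cite{BHT}, which also uses the variable $\Phi+it$ and norms with
factorial weights. Lemma~\ref{smoothing} is an Agmon estimate \cite{Ag}. The
splitting is an elementary separation of singularities, a device used for the
half-heat equation in \cite{HK}.

Apart from textbook analysis, the proof uses two published results.
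\begin{itemize}
\item[(D)] \cite{DR} Inequality \eqref{obs} is equivalent to null
controllability: for each $u_0\in L^2(M)$ there is $f\in L^2((0,T)\times M)$,
vanishing outside $(0,T)\times\omega$, such that the solution of
$(\partial_t+\triangle)u=f$, $u(0)=u_0$, satisfies $u(T)=0$.
\item[(LR)] \cite{LR} On a smooth compact connected Riemannian manifold with
boundary, the Dirichlet heat equation is null controllable from any nonempty
open set in any positive time.
\end{itemize}
We need (LR) only for the unobserved regular region outside the tubes.

\section{The equation near one circle}

Until Section~\ref{glue} we work near one circle and drop the index $i$. Since
$\Phi=\theta+ir^2/2$, the equation for $\Phi$ says that $X_1\theta=-rX_2r$ and
$X_2\theta=rX_1r$. Thus, as observed in \cite{BHT},
\[
|\nabla_Hu|^2=a^{-1}\big(|u_r|^2+r^2|u_\theta|^2\big),\qquad
a=|\nabla_Hr|^{-2},\qquad a(0,\theta)=1 .
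\]
Define the analytic function $\gamma>0$ by $d\nu=a\gamma^2\,dr\,d\theta$, and
set
\[
G=-\partial_r^2-r^2\partial_\theta^2,\qquad V=-\gamma^{-1}(G\gamma),\qquad
P=a\,\partial_t+G+V .
\]
We have
$-a\gamma^2\triangle u=(\gamma^2u_r)_r+r^2(\gamma^2u_\theta)_\theta$. The
identity $(\gamma^2u')'=\gamma(\gamma u)''-\gamma\gamma''u$, applied in each
variable, gives
\begin{equation}\label{conj}
a\gamma\,(\partial_t+\triangle)u=P(\gamma u).
\end{equation}

We write $z$ for the complexified variable $\theta$, and $a=1+r\tilde a$. Fix
$R\in(0,1)$, smaller than the radius of the tube, such that the above holds for
$|r|\le R$ and
\begin{equation}\label{hol}
\tilde a\text{ and }V\text{ are holomorphic near }
\{(r,z)\in\C\times\C/\ell\Z:\ |r|\le R,\ |\im z|\le2R^2\}.
\end{equation}

\section{The lower bound}

\begin{lem}\label{singular}
There is $b\in(0,R)$ with the following property. For every $\theta_0\in\R$
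there is a function $F(t,r,z)$, holomorphic for $|t|,|r|,|z-\theta_0|<b$, such
that $F(0,0,\theta_0)=1$ and
\[
P(\beta^{-3/2}F)=0\qquad\text{wherever}\quad
\beta:=t+\tfrac12r^2-i(z-\theta_0)\notin(-\infty,0].
\]
\end{lem}

\begin{proof}
Take $(t,r,\beta)$ as coordinates. The derivatives
$\partial_t,\partial_r,\partial_z$ become $\partial_t+\partial_\beta$,
$\partial_r+r\partial_\beta$, $-i\partial_\beta$, so
\[
P=a\,\partial_t+(a-1)\partial_\beta-\partial_r^2-2r\partial_r\partial_\beta+V .
\]
With $E=\beta\partial_\beta-\frac32$, the equation to be solved is $LF=0$,
where
\[
L=\beta^{5/2}P\beta^{-3/2}=L_0+r\tilde a\,(\beta\partial_t+E)+\beta V,\qquad
L_0=\beta\partial_t-\beta\partial_r^2-2r\partial_rE .
\]

\emph{A norm.} Let $0<\eps\le R^2/4$. For a monomial $e=t^mr^k\beta^j$ put
$d=m+k/2$ and
\[
\|e\|=\eps^{2d+2j}\,12^{-j}\binom{d+j}{j}^{-1},\qquad\text{where}\quad
\binom{d+j}{j}=\prod_{p=1}^j\Big(1+\frac dp\Big).
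\]
Let $\mathcal X$ be the Banach space of power series $\sum c_ee$ with finite
norm $\sum|c_e|\,\|e\|$. The binomial coefficient is at most $2^{m+k+j}$, so
these series converge for $|t|,|r|,|\beta|<\eps^2/24$. It is nondecreasing in
$d$ and $j$, so multiplication by $t$, $r$ or $\beta$ has norm at most $\eps$.
By \eqref{hol}, $\tilde a$ and $V$ are holomorphic and bounded for
$|t|,|r|,|\beta|\le R^2/2$, uniformly in $\theta_0$. By Cauchy's inequalities,
multiplication by $r\tilde a$ or by $\beta V$ therefore has norm at most
$C\eps$, with $C$ independent of $\eps$ and $\theta_0$. Finally,
\begin{equation}\label{shift}
\text{replacing $(d,j)$ by $(d-1,j+1)$ multiplies $\|e\|$ by }\frac{j+1}{12d}.
\end{equation}

\emph{An approximate inverse.} Let $\mathcal I\subset\mathcal X$ be the closed
span of the monomials divisible by $r$ or by $\beta$. On these monomials define
\[
Ae=-\frac{e}{k(2j-3)}\quad\text{if }k\ge1,\qquad\qquad
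Ae=\frac{t^{m+1}\beta^{j-1}}{m+1}\quad\text{if }k=0,\ j\ge1 .
\]
If $k\ge1$, then $-2r\partial_rEAe=e$, and $\|Ae\|,\|EAe\|\le\|e\|$. Moreover,
by \eqref{shift},
\[
\|\beta\partial_tAe\|+\|\beta\partial_r^2Ae\|
=\frac{m+k(k-1)}{k\,|2j-3|}\cdot\frac{j+1}{12d}\,\|e\|\le\frac12\|e\|,
\]
because $m+k(k-1)\le2kd$ and $j+1\le3|2j-3|$. If $k=0$, then
$L_0Ae=\beta\partial_tAe=e$, and \eqref{shift} gives $\|Ae\|=12\|e\|/j$. Hence
$\|EAe\|=|j-\frac52|\,\|Ae\|\le18\|e\|$.

So $A$, $EA$ and $\beta\partial_tA$ have norm at most $18$ from $\mathcal I$ to
$\mathcal X$, and $\|L_0A-1\|\le\frac12$. Every term of $L$ has a factor $r$ or
$\beta$. Therefore $LA$ maps $\mathcal I$ to itself, and
$\|LA-1\|\le\frac12+C\eps$. Fix $\eps$, independently of $\theta_0$, so that
this is less than $1$. Then $LA$ is invertible on $\mathcal I$. Since
$L1\in\mathcal I$, we may set
\[
F=1-A(LA)^{-1}L1 .
\]
Then $LF=0$. Also $F=1$ at the origin, since series in the range of $A$ have no
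constant term. We can take $b=\eps^2/72$.
\end{proof}

\begin{prop}\label{lower}
If $\rho^\pm<b$, $\omega\cap K=\emptyset$ and $0<T<T(K)$, then \eqref{obs}
fails.
\end{prop}

\begin{proof}
Let $\theta_0$ attain the maximum in the definition of $T(K)$, and choose
$h\in(T,T(K))$. Note that $h<b$. By continuity of $\rho^\pm$, the segment
$Q=\{\theta=\theta_0,\ r^2/2\le h\}$ lies in the interior of $K$. Choose
$\chi\in C^\infty(M)$ equal to $1$ near $Q$ and supported in
$K\cap\{|\theta-\theta_0|<\min(b,\ell/2)\}$.

Let $U=\gamma^{-1}\beta^{-3/2}F$, restricted to real points. By \eqref{conj},
$U$ is an analytic solution of $(\partial_t+\triangle)U=0$ near
$(-b,b)\times\supp\chi$, off the set $\{\theta=\theta_0,\ r^2/2\le-t\}$. The
coefficients of $[\triangle,\chi]$ vanish near $Q$. Hence, as functions with
values in $L^2(M)$,
\[
\chi U(t)\text{ is analytic for }t\in(0,b),\qquad
[\triangle,\chi]U(t)\text{ is analytic for }t\in(-h,b).
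\]

Suppose that \eqref{obs} holds. Let $u_0\in L^2(M)$, and let $u$ be the
controlled solution given by (D). For $T<s<b$, test its equation against
$\chi U(s-t)$. The control vanishes on $\supp\chi$ and $u(T)=0$, so
\begin{equation}\label{green}
\int_Mu_0\,\chi U(s)\,d\nu
=\int_0^T\!\!\int_Mu(t)\,[\triangle,\chi]U(s-t)\,d\nu\,dt .
\end{equation}
The left side is analytic for $s\in(0,b)$. The right side is analytic for
$s\in(T-h,b)$, and $T-h<0$. So \eqref{green} holds on all of $(0,b)$, and its
left side stays bounded as $s\downarrow0$.

This is true for every $u_0$. By the uniform boundedness principle,
$\|\chi U(s)\|_{L^2}$ stays bounded as $s\downarrow0$. By Fatou's lemma and
$F(0,0,\theta_0)=1$, the function $(r^4/4+(\theta-\theta_0)^2)^{-3/2}$ is
integrable near $(0,\theta_0)$. This is false, since its integral in $\theta$
over $|\theta-\theta_0|<r^2$ is a positive multiple of $r^{-4}$.
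\end{proof}

\section{The upper bound near one circle}

Given $T>0$ and $u_0\in L^2(M)$, a \emph{null solution near a compact set} is a
distributional solution of $(\partial_t+\triangle)u=0$ in $(0,T)\times O$,
where $O$ is an open neighbourhood of the set, such that
$\chi u\in C([0,T];L^2)\cap L^2(0,T;\mathcal H^1)$ for all
$\chi\in C_c^\infty(O)$, and
\[
u(0)=u_0,\qquad u(T)=0\qquad\text{in }O .
\]
No boundary condition is imposed. This section proves the following.

\begin{prop}\label{upper}
If $\rho^\pm<R$ and $T>T(K)$, every $u_0\in L^2(M)$ has a null solution near
$K$.
\end{prop}

From now on $r$ is real. For a relatively open set
$W\subset[-R,R]\times\C/\ell\Z$, let $\B(W)$ be the space of bounded continuous
functions on $W$ that are holomorphic in $z$, with the supremum norm.

\subsection{Free solutions become holomorphic}

Let $H$ be the Dirichlet (Friedrichs) realization of $a^{-1}(G+V)$ in
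$L^2((-R,R)\times\T_\ell,\,a\,dr\,d\theta)$. By \eqref{conj}, $H\ge0$. Put
$D_h=\{(r,z):|r|\le R,\ |\im z|<h+r^2/2\}$.

\begin{lem}\label{smoothing}
Let $0<h<R^2/2$ and $v_0\in L^2$. Then $t\mapsto e^{-tH}v_0$ is holomorphic in
$\{\re t>h\}$ with values in $\B(D_h)$.
\end{lem}

\begin{proof}
Fourier indices $n$ run over $(2\pi/\ell)\Z$, and integrals are over $(-R,R)$.
For $w\in H^1_0(-R,R)$ and a real Lipschitz function $\kappa$, expanding
$\int\big|w'+|n|\kappa w\big|^2\ge0$ gives
\begin{equation}\label{osc}
\int|w'|^2+n^2\kappa^2|w|^2\ \ge\ |n|\int\kappa'|w|^2 .
\end{equation}
The choice $\kappa=r$ shows that $2G\ge-\partial_r^2+|{-i\partial_\theta}|$ as
forms. The operator on the right has eigenvalues $(\pi k/2R)^2+|n|$, $k\ge1$.
By the min--max principle, $H$ has an orthonormal basis of eigenfunctions, and
its eigenvalues satisfy $\sum_je^{-s\lambda_j}<\infty$ for every $s>0$. It
therefore suffices to prove, for each $\tau>h$, that
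\begin{equation}\label{eig}
H\psi=\lambda\psi,\quad\|\psi\|_{L^2}=1\qquad\Longrightarrow\qquad
\|\psi\|_{\B(D_h)}\le C_\tau(1+\lambda)e^{\tau\lambda}.
\end{equation}

For $0<\delta\le R^2/2$, to be fixed below, set
\[
\mu(r)=h+2\delta+\tfrac12(|r|-\delta)_+^2,\qquad
\kappa(r)=\max(-\delta,\min(r,\delta)).
\]
Then $h+\delta+r^2/2\le\mu\le2R^2$ and $r^2-\mu'^2\ge\kappa^2$. Write
$\psi=\sum\psi_n(r)e^{in\theta}$. For $\Lambda>0$ put
$n_\Lambda=\min(|n|,\Lambda)$ and $w_n=e^{\mu n_\Lambda}\psi_n$. Test
$G\psi=(\lambda a-V)\psi$ against
$\sum e^{2\mu n_\Lambda}\psi_ne^{in\theta}$, which lies in the form domain, and
take real parts:
\[
\sum_n\int|w_n'|^2+(n^2r^2-n_\Lambda^2\mu'^2)|w_n|^2
=\re\sum_{n,m}\int e^{\mu(n_\Lambda-m_\Lambda)}(\lambda a-V)_{n-m}\,
w_m\overline{w_n}.
\]
We have $|n_\Lambda-m_\Lambda|\le|n-m|$, and \eqref{hol} gives
$\sum_ne^{2R^2|n|}(|\tilde a_n(r)|+|V_n(r)|)\le C_0$. By Young's convolution
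inequality,
\begin{equation}\label{agmon}
\sum_n\int|w_n'|^2+n^2\kappa^2|w_n|^2
\le\sum_n\int(\lambda+C_0\lambda|r|+C_0)\,|w_n|^2 .
\end{equation}
Bound a fraction $1-\delta$ of the left side from below by \eqref{osc}, and in
the remaining fraction keep only the term $n^2\kappa^2|w_n|^2$. This gives
$\sum_n\int q_n|w_n|^2\le0$, where
\[
q_n(r)=(1-\delta)|n|\,\mathbf 1_{|r|<\delta}
+\delta^3n^2\,\mathbf 1_{|r|\ge\delta}-(\lambda+C_0\lambda|r|+C_0).
\]

Fix $\delta$ so small that $(h+2\delta)(1+C_0\delta)\le(1-\delta)\tau$. In what
follows, constants do not depend on $\lambda$ or $\Lambda$. We claim that
$\mu(r)|n|\le\tau\lambda+C$ wherever $q_n(r)<1$. For $|r|<\delta$ this follows
from the choice of $\delta$. For $|r|\ge\delta$ it holds because then
$|n|\le C\sqrt{1+\lambda}$. Consequently
\[
\sum_n\int|w_n|^2\le\sum_n\int(1-q_n)_+|w_n|^2\le C(1+\lambda)e^{2\tau\lambda}.
\]
Inserting this in \eqref{agmon}, we get
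$\sup|w_n|^2\le2R\int|w_n'|^2\le C(1+\lambda)^2e^{2\tau\lambda}$. Letting
$\Lambda\to\infty$ gives
\[
|\psi_n(r)|\le C(1+\lambda)\,e^{\tau\lambda}\,e^{-(h+\delta+r^2/2)|n|}.
\]
Summing the Fourier series on $D_h$ proves \eqref{eig}.
\end{proof}

\subsection{Solving sideways}

Call a relatively open set $W\subset[-R,R]\times\{|\im z|<R^2\}$ \emph{stable}
if
\[
(r,z)\in W,\quad-R\le s\le r\qquad\Longrightarrow\qquad
\big(s,\ z\pm\tfrac i2(r^2-s^2)\big)\in W .
\]
The enlarged set $W_\eps=\{(r,z+\zeta):(r,z)\in W,\ |\zeta|<\eps\}$ then
satisfies the same implication. Call a smooth function $g$ of $t\in\R$ with
values in a Banach space \emph{Gevrey} if
$\sup_t\|\partial_t^jg\|\le C^{j+1}j!^{3/2}$ for all $j\ge0$.

\begin{lem}\label{sideways}
Let $W$ be stable, let $0<\eps\le R^2$, and let $g$ be Gevrey with values in
$\B(W_\eps)$. Then $Pw=g$ has a solution on $\R\times W$ which is $C^1$ in all
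variables, is $C^2$ in $(r,z)$, and vanishes for $t\notin\supp g$.
\end{lem}

\begin{proof}
Put $Y_\pm=\partial_r\pm ir\partial_z$. Since
$Y_+Y_-=\partial_r^2+r^2\partial_z^2-i\partial_z$, we have
\[
P=B-Y_+Y_-,\qquad B=a\,\partial_t-i\partial_z+V .
\]
By stability, the operators
\[
I_\pm f(r,z)=\int_{-R}^rf\big(s,\ z\mp\tfrac i2(r^2-s^2)\big)\,ds
\]
act on $\B(W_{\eps'})$ for every $\eps'>0$. They satisfy $Y_\pm I_\pm f=f$, so
$S=I_-I_+$ is a right inverse of $Y_+Y_-$. Let $f_k=(BS)^kg$. Each factor $BS$
integrates twice and differentiates only once, and this will make $\sum f_k$
converge.

Fix $k\ge1$. For $0\le p\le k$ put
\[
m_p(r)=\sup\big\{k^{-3j/2}\,|\partial_t^jf_p(t,r,z)|:\
t\in\R,\ \ 0\le j\le k+1-p,\ \ (r,z)\in W_{\eps-p\eps/(2k)}\big\},
\]
with $\sup\emptyset=0$. Constants below do not depend on $k$ or $p$. The Gevrey
bound gives $m_0\le C^k$. The operators $B$ and $S$ commute with $\partial_t$.
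In passing from $p$ to $p+1$, the term $a\,\partial_t$ costs a factor
$Ck^{3/2}$, the term $\partial_z$ costs $2k/\eps$ by Cauchy's inequality, and
$V$ is bounded. Hence
\[
m_{p+1}(r)\le Ck^{3/2}\int_{-R}^r\int_{-R}^sm_p(s')\,ds'\,ds .
\]
After $k$ steps we obtain
\[
|f_k|+|\partial_tf_k|\le\frac{C^k\,k^{3k/2}}{(2k)!}
\qquad\text{on }\R\times W_{\eps/2}.
\]
This is summable, because $(2k)!\ge(2k/e)^{2k}$. So $f=\sum_{k\ge0}f_k$ is
$C^1$ in $t$ with values in $\B(W_{\eps/2})$, and $f-BSf=g$.

Set $w=-Sf$. The formula $\partial_rI_\pm f=f\mp ir\,\partial_zI_\pm f$ gives
the stated regularity, and $Pw=f-BSf=g$. Each $f_k$ vanishes for
$t\notin\supp g$, hence so does $w$.
\end{proof}

\subsection{Proof of Proposition~\ref{upper}}

Choose $h$ with $T(K)<h<\min(T,R^2/2)$. The inequality $h>T(K)$ says exactly
that the compact sets $\{\rho^+\ge\sqrt{2h}\}$ and $\{\rho^-\ge\sqrt{2h}\}$ are
disjoint. Choose open neighbourhoods $J_+,J_-\subset\T_\ell$ of these two sets,
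and $\eps>0$, such that
\[
\dist(J_+,J_-)\ge4\eps,\qquad h+3\eps<\min(T,R^2/2).
\]
(The distance to the empty set is $+\infty$.)

\emph{Step 1: cut off in time.} Take $h+3\eps<t_1<t_2<T$ and a Gevrey function
$\eta$ equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_2$. For instance, let
$\eta'$ be a multiple of $\exp(-(t-t_1)^{-2}(t_2-t)^{-2})$ on $(t_1,t_2)$. Let
$v=e^{-tH}(\gamma u_0)$, with $u_0$ restricted to $|r|<R$. Then
\[
P(\eta v)=g,\qquad g:=a\,\eta'v .
\]
The source $g$ is supported in $[t_1,t_2]$. By Lemma~\ref{smoothing}, Cauchy's
inequalities in $t$ and Leibniz's rule, it is Gevrey with values in
$\B(D_{h+3\eps})$.

\emph{Step 2: split the source.} Let $\Gamma_r$ be the oriented boundary of the
strip $|\im\zeta|<h+2\eps+r^2/2$ in $\C/\ell\Z$. Let $\Gamma_r^+$ be the part
where $\dist(\re\zeta,J_+)\ge2\eps$, and let $\Gamma_r^-$ be the rest. On
$\Gamma_r^-$ we have $\dist(\re\zeta,J_-)\ge2\eps$. For
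$z\notin\overline{\Gamma_r^\pm}$ define
\[
g_\pm(t,r,z)=\frac1{2i\ell}\int_{\Gamma_r^\pm}g(t,r,\zeta)\,
\cot\frac{\pi(\zeta-z)}{\ell}\,d\zeta .
\]
By the residue theorem, $g=g_++g_-$ for real $z$.

\emph{Step 3: solve for each part from one side.} Consider the set of $(r,z)$,
$|r|\le R$, given by
\[
W=\big\{|\im z|+\tfrac12r|r|<h\big\}\ \cup\
\big\{|\im z|+\tfrac12r|r|<\tfrac12R^2,\ \re z\in J_+\big\}.
\]
It is stable, because $|r^2-s^2|\le r|r|-s|s|$ for $s\le r$. If $(r,z)\in W$,
then $z$ is at distance at least $2\eps$ from $\Gamma_r^+$: compare imaginary
parts in the first set and real parts in the second. So $g\mapsto g_+$ is a
bounded linear map from $\B(D_{h+3\eps})$ to $\B(W_\eps)$, and $g_+$ is Gevrey
with values in $\B(W_\eps)$. Lemma~\ref{sideways} gives a solution of
$Pw_+=g_+$ on $\R\times W$ that vanishes for $t\notin[t_1,t_2]$.

The set $W$ contains all real points with $|r|<R$ for which $r<\sqrt{2h}$ or
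$\theta\in J_+$. These points form a neighbourhood of $K$, since
$\rho^+<\sqrt{2h}$ outside $J_+$.

The reflection $r\mapsto-r$ preserves the form of $P$ and exchanges $\rho^+$
and $\rho^-$. The same argument, with $J_-$ and $\Gamma_r^-$, therefore solves
$Pw_-=g_-$ near $K$, with $w_-=0$ for $t\notin[t_1,t_2]$. By \eqref{conj},
\[
u=\gamma^{-1}(\eta v-w_+-w_-)
\]
solves the heat equation near $K$, with $u(0)=u_0$ and $u(T)=0$. It has the
required regularity: $w_\pm$ are $C^1$, while $v$ is continuous in $L^2$ and
square integrable in time with values in the form domain of $H$.\qed

\section{Proof of Theorem~\ref{main}}\label{glue}

Let $r_*$ be the smallest of the numbers $b$ that Lemma~\ref{singular} attaches
to the circles. It depends only on the tubes and their analytic data. If
$0<T<T_*$, then $T<T(K_i)$ for some $i$, and \eqref{obs} fails by
Proposition~\ref{lower}.

Now let $T>T_*$ and $u_0\in L^2(M)$. The set $M\setminus\omega$ is the disjoint
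union of the compact sets $K_1,\dots,K_N$ and
$K_0=M\setminus(\omega\cup\bigcup_i\mathcal C_i)$. Since $b<R$ for each circle,
Proposition~\ref{upper} gives a null solution $u^{(i)}$ near $K_i$ for
$1\le i\le N$.

The set $K_0$ contains no singular point. If it is nonempty, choose a compact
surface $\Sigma\subset M$ with smooth boundary that contains $K_0$ in its
interior and contains no singular point. On $\Sigma$ the structure is a
Riemannian metric $\mathsf g$, and $\nu=\sigma\,\mathrm{vol}_{\mathsf g}$ with
$\sigma>0$ smooth. There $\triangle$ is the nonnegative Laplace--Beltrami
operator of $(\Sigma\times S^1,\ \mathsf g+\sigma^2d\alpha^2)$, acting on
functions independent of $\alpha\in S^1$. Averaging controls over $\alpha$
shows that (LR) holds for $\triangle$ on each component of $\Sigma$. Since $M$
is connected and $\Sigma\ne M$, each component has nonempty boundary, so it
contains a closed disc disjoint from $K_0$. Controlling from these discs gives
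a null solution $u^{(0)}$ near $K_0$.

Choose cutoffs $\chi_0,\dots,\chi_N$ with disjoint supports, such that
$\chi_i=1$ near $K_i$ and $\chi_i$ is supported where $u^{(i)}$ is defined. (If
$K_0$ is empty, take $\chi_0=0$.) Put
\[
\tilde u=\Big(1-\frac tT\Big)e^{-t\triangle}u_0,\qquad
u=\tilde u+\sum_{i=0}^N\chi_i\,(u^{(i)}-\tilde u).
\]
Then $u\in C([0,T];L^2)\cap L^2(0,T;\mathcal H^1)$, $u(0)=u_0$, $u(T)=0$, and
\[
(\partial_t+\triangle)u=\sum_{i=0}^N[\triangle,\chi_i](u^{(i)}-\tilde u)
-\frac1T\Big(1-\sum_{i=0}^N\chi_i\Big)e^{-t\triangle}u_0 .
\]
The right side is in $L^2((0,T)\times M)$, because
$[\triangle,\chi]=(\triangle\chi)-2\nabla_H\chi\cdot\nabla_H$. It vanishes near
$M\setminus\omega$. So it is a control that steers $u_0$ to zero in time $T$,
and \eqref{obs} holds by (D).\qed

\end{document}
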